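# A short proof that almost every fibre of the maximal equicontinuous factor is an IT-set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Xu and Zhang proved that if a minimal system is incontractible, or is local Bronstein and has an invariant measure, then the fibres of its maximal equicontinuous factor are IT-sets over a dense $G_\delta$ set of full measure. We give a short, self-contained proof. It rests on McMahon's observation that a closed set whose sections all have the same measure has sections that vary continuously in measure. We use this observation twice. The proof needs no hyperspace dynamics, no theory of regional proximality, and no local Bronstein condition.

## 1. Introduction

Throughout, an infinite countable discrete group $G$ acts minimally by homeomorphisms on a compact metric space $X$. Let $\pi\colon X\to Y$ be the maximal equicontinuous factor, and let $\nu$ be the unique invariant probability measure on $Y$. Actions on products are diagonal, and $\pi$ is applied to tuples coordinatewise. We write $[k]=\{1,\dots,k\}$. For a compact metric space $S$, let $P(S)$ be the space of Borel probability measures with the weak\* topology.

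Following Kerr and Li [10], a set $J\subset G$ is an *independence set* for $(U_1,\dots,U_k)$ if
$$\bigcap_{g\in I}g^{-1}U_{\sigma(g)}\neq\emptyset$$
for every nonempty finite $I\subset J$ and every $\sigma\colon I\to[k]$. A tuple $(x_1,\dots,x_k)$ is an *IT-tuple* if every tuple of open neighbourhoods $U_a\ni x_a$ has an infinite independence set. A nonempty set is an *IT-set* if every tuple of its points is an IT-tuple. The system is *incontractible* if minimal points are dense in $X^n$ for every $n$.

We prove the following.

**Theorem.** *Suppose that $(X,G)$ is incontractible or has an invariant probability measure.*

1. *If $U_1,\dots,U_k\subset X$ are open and $\bigcap_a\pi(U_a)$ contains a compact set $C$ with $\nu(C)>0$, then $(U_1,\dots,U_k)$ has an infinite independence set.*
2. *There is a dense $G_\delta$ set $Z\subset Y$ with $\nu(Z)=1$ such that $\pi^{-1}(y)$ is an IT-set for every $y\in Z$.*

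### Previous results

For tame minimal systems with an invariant measure, Glasner [8] showed that $\pi$ is almost one-to-one. Fuhrmann, Glasner, Jäger and Oertel [3] showed that $\nu$-almost every fibre is then a single point. Huang, Lian, Shao and Ye [9] extended the method of [3] to longer tuples.

Part (2) is the main theorem of Liu, Xu and Zhang [11, Theorem 1.3]. In the invariant measure case they also assume the local Bronstein condition. Their proof has three layers:

- Auslander's theorem [2], from the theory of Ellis groups, which passes from regionally proximal pairs to regionally proximal tuples;
- an "interior saturation" theorem for minimal centres of orbit closures in the hyperspace $2^X$ [11, Section 3];
- an induction combining Haar measure with syndetic and thickly syndetic sets [11, Section 4].

García-Ramos and Li [4] proved the pairs-to-tuples theorem assuming only an invariant measure, and they proved Conjecture 1 of [9]. By [11, Remark 2.7], putting their theorem in place of the first layer removes the local Bronstein assumption. So I claim no novelty for that removal.

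### What is new

The contribution is the proof. It dispenses with the first two layers and reduces the third to a perturbation inside one open set. It treats both hypotheses at once, through the condition

> **(M)** There is a nonempty closed invariant set $\Lambda\subset P(X)$ such that $X\times\Lambda$ is minimal.

Both parts of the Theorem are proved for every system satisfying (M). The only outside inputs are Haar measure, the basic description of equicontinuous systems, and the theorems of Baire, Krein–Milman and Milman, together with the portmanteau theorem. The proof occupies Sections 2–4. Section 5 shows that the same lemmas give the second main theorem of [11], on mean sensitivity.

The ingredients have older sources, although we prove everything we need from them.

- The pseudometric of Lemma 1 is McMahon's [12].
- Lemma 2 comes from Glasner's work on incontractibility, relatively invariant measures and affine flows [5, 6, 7].
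- Steps 2 and 3 of Lemma 3 are a form of a saturation theorem of McMahon and Wu [13].
- The idea of keeping a Haar measure positive during the induction comes from [3, 9, 11].

## 2. Standard facts

**(F1)** The space $Y$ has a compatible $G$-invariant metric $d$. The closure $H$ of the image of $G$ in the isometry group of $Y$ is a compact metrizable group acting transitively on $Y$; see [1]. Let $m$ be its Haar probability measure. The image of $m$ under $h\mapsto hy$ is invariant, so it equals $\nu$. That is,
$$m\{h\in H: hy\in C\}=\nu(C)\qquad(y\in Y,\ C\subset Y\text{ Borel}).$$
By minimality, $\nu$ has full support.

**(F2)** *If $\rho$ is a continuous $G$-invariant pseudometric on $X$ and $\pi(x)=\pi(x')$, then $\rho(x,x')=0$.*

Indeed, the metric quotient $X/\{\rho=0\}$ is a factor on which $G$ acts by isometries. By maximality, the quotient map factors through $\pi$.

**(F3)** *If $A\subset X$ is nonempty and open, then $\operatorname{int}\pi(A)$ is nonempty and dense in $\pi(A)$.*

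Take a nonempty open $B$ with $\overline B\subset A$. Finitely many translates of $B$ cover $X$. So finitely many translates of the closed set $\pi(\overline B)$ cover $Y$, and this set has an interior point. For density, apply this to $A\cap\pi^{-1}(O)$, where $O$ is any open set meeting $\pi(A)$.

## 3. Three lemmas

For $N\subset X\times S$ and $x\in X$, write $N_x=\{s\in S:(x,s)\in N\}$.

**Lemma 1.** *Let $S$ be a compact metric space and let $N\subset X\times S$ be closed.*

*(a) The function $(x,\lambda)\mapsto\lambda(N_x)$ is upper semicontinuous on $X\times P(S)$.*

*(b) Suppose that it has a constant value $c$ on $X\times\Sigma$, where $\Sigma\subset P(S)$ is nonempty and compact. Then*
$$\rho(x,x')=\sup_{\lambda\in\Sigma}\lambda(N_x\mathbin{\triangle}N_{x'})$$
*is a continuous pseudometric on $X$.*

*Proof.* (a) We have $\lambda(N_x)=(\delta_x\otimes\lambda)(N)$. By the portmanteau theorem, the mass of a closed set is an upper semicontinuous function of the measure.

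(b) Clearly $\rho$ is a pseudometric. Fix $x$. For $(x',\lambda)\in X\times\Sigma$,
$$\lambda(N_x\mathbin{\triangle}N_{x'})=2\lambda(N_x\cup N_{x'})-2c .$$
This is upper semicontinuous in $(x',\lambda)$, by (a) applied to $N\cup(X\times N_x)$. It vanishes on the compact set $\{x\}\times\Sigma$. Given $\varepsilon>0$, it is therefore less than $\varepsilon$ on $A\times\Sigma$ for some neighbourhood $A$ of $x$. Thus $\rho(x,x')\to0$ as $x'\to x$, and the triangle inequality gives continuity. ∎

**Lemma 2.** *If $(X,G)$ has an invariant probability measure or is incontractible, then (M) holds.*

*Proof.* If $\mu$ is invariant, take $\Lambda=\{\mu\}$.

Now let $X$ be incontractible. By Zorn's lemma, there is a set $Q$ that is minimal among the nonempty compact convex invariant subsets of $P(X)$. Let $e$ be an extreme point of $Q$, and put $\Lambda=\overline{Ge}$. We claim:

$(*)$ For any $\lambda_1,\dots,\lambda_n\in Q$ there is a sequence $(g_j)$ in $G$ with $g_j\lambda_i\to e$ for every $i$.

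Let $\bar\lambda=\frac1n\sum_i\lambda_i$. By the choice of $Q$, the closed convex hull of $G\bar\lambda$ is $Q$. Milman's theorem says that if a compact convex set is the closed convex hull of a subset, then its extreme points lie in the closure of that subset. Hence $g_j\bar\lambda\to e$ for some sequence $(g_j)$. Along a subsequence, each $g_j\lambda_i$ converges in $Q$. The limits have average $e$, which is extreme, so they all equal $e$. This proves $(*)$.

Let $L\subset X\times\Lambda$ be nonempty, closed and invariant. Every section $L_x$ is nonempty, since $X$ is minimal. The set
$$D_n=\{(x_1,\dots,x_n)\in X^n: L_{x_1}\cap\dots\cap L_{x_n}\ne\emptyset\}$$
is closed and invariant. It meets every orbit closure in $X^n$. Indeed, given $(x_1,\dots,x_n)$, choose $\lambda_i\in L_{x_i}$ and apply $(*)$. Any limit point $(x_1',\dots,x_n')$ of $g_j(x_1,\dots,x_n)$ then satisfies $e\in\bigcap_iL_{x_i'}$.

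So $D_n$ contains every minimal point, and incontractibility gives $D_n=X^n$ for all $n$. By compactness, $\bigcap_{x\in X}L_x$ is nonempty. This intersection is closed and invariant, so it contains $e$ by $(*)$, and hence equals $\Lambda$. Thus $L=X\times\Lambda$. ∎

The next lemma lifts intersections from $Y^n$ to $X^n$.

**Lemma 3.** *Assume (M). Let $W\subset X^n$ be open, and let $U=U_1\times\dots\times U_n$ with each $U_i\subset X$ open. Suppose that $hy\in\pi(U)$ for some $y\in\operatorname{int}\pi(W)$ and some $h\in H$. Then $gW\cap U\neq\emptyset$ for some $g\in G$.*

*Proof.* **Step 1: some $\lambda_0\in\Lambda$ has full support.** Fix $\lambda\in\Lambda$ and $x\in\operatorname{supp}\lambda$. Given nonempty open sets $A\subset X$ and $B\subset\Lambda$, condition (M) provides $g$ with $gx\in A$ and $g\lambda\in B$. Then $(g\lambda)(A)>0$. So the open set $\{\lambda'\in\Lambda:\lambda'(A)>0\}$ is dense in $\Lambda$. Let $A$ run through a countable base and apply Baire's theorem.

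**Step 2: moving one coordinate within its fibre.** Let $N=\overline{GU}$, viewed as a closed invariant subset of $X\times X^{n-1}$. (For $n=1$, the second factor is a point.) We show that if $V\subset X^{n-1}$ is open, then
$$\{x\}\times V\subset N\ \text{ and }\ \pi(x)=\pi(x')\quad\Longrightarrow\quad\{x'\}\times V\subset N. \tag{1}$$

The function $(x,\lambda)\mapsto\lambda^{\otimes(n-1)}(N_x)$ on $X\times\Lambda$ is invariant, and it is upper semicontinuous by Lemma 1(a). Its superlevel sets are closed and invariant, so by (M) it is constant. By Lemma 1(b),
$$\rho(x,x')=\sup_{\lambda\in\Lambda}\lambda^{\otimes(n-1)}(N_x\mathbin{\triangle}N_{x'})$$
is a continuous pseudometric. It is invariant because $N_{gx}=gN_x$ and $g\Lambda=\Lambda$.

In the situation of (1), fact (F2) gives $\rho(x,x')=0$. The open set $V\setminus N_{x'}$ lies in $N_x\setminus N_{x'}$, so it is null for the fully supported measure $\lambda_0^{\otimes(n-1)}$. Hence it is empty, which proves (1). The same argument applies to each of the $n$ coordinates.

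**Step 3: moving all coordinates.** Put $O_i=\operatorname{int}\pi(U_i)$ and $O=O_1\times\dots\times O_n$. The set $\pi^{-1}(O_i)$ is open, and each of its points shares a fibre with a point of $U_i$. Start from $U\subset N$, and use Step 2 to replace $U_i$ by $\pi^{-1}(O_i)$ for $i=1,\dots,n$ in turn. This gives
$$\pi^{-1}(O)\subset N .$$

**Step 4: conclusion.** By (F3), $hy\in\pi(U)\subset\overline O$. So the neighbourhood $h\pi(W)$ of $hy$ meets $O$, say $h\pi(w)\in O$ with $w\in W$. Approximating $h$ by an element $t\in G$, we get $t\pi(w)\in O$. Then $tw\in N$ by Step 3, and so $w\in N=\overline{GU}$. Since $W$ is open, it meets $GU$. ∎

## 4. Proof of the Theorem

By Lemma 2, condition (M) holds. This is the only hypothesis used below.

### Part (1)

For $x\in X$ put
$$T_x=\{h\in H:h\pi(x)\in C\}.$$
These are the sections of a closed subset of $X\times H$, and $m(T_x)=\nu(C)$ for all $x$ by (F1). By Lemma 1(b) with $\Sigma=\{m\}$, we have $m(T_x\mathbin{\triangle}T_{x'})\to0$ as $x'\to x$. Hence, for each $n$, the function
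$$\Phi(z)=m(T_{z_1}\cap\dots\cap T_{z_n})$$
is continuous on $X^n$, because $|\Phi(z)-\Phi(z')|\le\sum_i m(T_{z_i}\mathbin{\triangle}T_{z_i'})$. Note that repeating coordinates does not change the value of $\Phi$.

We choose $g_1,g_2,\ldots\in G$ inductively so that, for each $j\ge0$, there is a tuple $x=(x_\omega)_{\omega\in[k]^j}$ of points of $X$ with
$$\Phi(x)>0\qquad\text{and}\qquad g_ix_\omega\in U_{\omega_i}\quad(1\le i\le j,\ \omega\in[k]^j). \tag{2}$$
For $j=0$ any single point will do, since $\nu(C)>0$.

Suppose that (2) holds for $j$. Let $W$ be the set of all tuples $z=(z_\tau)_{\tau\in[k]^{j+1}}$ with
$$\Phi(z)>0\qquad\text{and}\qquad g_iz_\tau\in U_{\tau_i}\quad(1\le i\le j,\ \tau\in[k]^{j+1}),$$
and let
$$U=\prod_{\tau\in[k]^{j+1}}U_{\tau_{j+1}} .$$
The set $W$ is open. It is nonempty, since it contains the tuple $z_{\omega a}=x_\omega$ ($\omega\in[k]^j$, $a\in[k]$), which repeats each coordinate of $x$ exactly $k$ times.

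So $W$ contains a nonempty open box, and by (F3) we can choose $z\in W$ with $\pi(z)\in\operatorname{int}\pi(W)$. Since $\Phi(z)>0$, some $h\in H$ sends every $\pi(z_\tau)$ into $C$. Thus $h\pi(z)\in\pi(U)$. Lemma 3 now gives $g_{j+1}\in G$ and $z'\in W$ with $g_{j+1}z'\in U$. The tuple $z'$ satisfies (2) for $j+1$, which completes the induction.

By (2), the set $\{g_1,g_2,\dots\}$ is an independence set for $(U_1,\dots,U_k)$. It remains to obtain an infinite one. Put $A=\bigcap_aU_a$.

- If $A=\emptyset$, no element $g$ occurs $k$ times in the sequence $(g_i)$. Otherwise a word $\omega$ taking all $k$ values at those positions would give $gx_\omega\in A$. So $\{g_1,g_2,\dots\}$ is infinite.
- If $A\ne\emptyset$, fix $x\in X$ and use instead the independence set $J=\{g:gx\in A\}$. By minimality, $X=FA$ for some finite $F\subset G$. Then $G=FJ$, so $J$ is infinite. ∎

### Part (2)

Call a tuple $(x_1,\dots,x_k)$ *heavy* if
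$$\nu\Big(\bigcap_a\pi(\overline{V_a})\Big)>0\quad\text{for all open neighbourhoods }V_a\ni x_a .$$
Every heavy tuple is an IT-tuple. Indeed, given open sets $U_a\ni x_a$, choose open $V_a\ni x_a$ with $\overline{V_a}\subset U_a$, and apply part (1) with $C=\bigcap_a\pi(\overline{V_a})$.

Fix a countable base $\mathcal B$ of $X$. There are countably many closed sets of the form
$$\pi(\overline{B_1})\cap\dots\cap\pi(\overline{B_k})\qquad(k\ge1,\ B_a\in\mathcal B).$$
Remove from $Y$ all those that are $\nu$-null, and call the remainder $Z$. Then $Z$ is a $G_\delta$ set with $\nu(Z)=1$. It is dense because $\nu$ has full support.

Let $y\in Z$ and $x_1,\dots,x_k\in\pi^{-1}(y)$. Given open sets $V_a\ni x_a$, choose $B_a\in\mathcal B$ with $x_a\in B_a\subset V_a$. The set $\bigcap_a\pi(\overline{B_a})$ contains $y$, so it was not removed, and it has positive measure. Thus every tuple in $\pi^{-1}(y)$ is heavy, and $\pi^{-1}(y)$ is an IT-set. ∎

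**Remark.** In [11], part (2) is deduced from the stronger Theorem 4.1 there, which says that every member of a family $\mathcal X^{\mathrm{meas}}_{eq}$ of closed sets is an IT-set. This also follows from the above. The definition of that family implies that, for each member $E$ and each $\varepsilon>0$, the $\varepsilon$-neighbourhood of $\pi^{-1}(y)$ contains $E$ for a set of $y$ of positive measure. So every tuple in $E$ is heavy.

## 5. Mean sensitivity

This section is not needed for the Theorem. Let $G$ be amenable. Then $X$ has an invariant measure, so (M) holds.

For $R\subset G$, let $\overline{BD}(R)$ be the supremum of $\limsup_n|R\cap F_n|/|F_n|$ over all left Følner sequences $(F_n)$. As in [11], a tuple $(x_1,\dots,x_k)$ is *weakly mean-sensitive* if for all open $U_a\ni x_a$ there is $\delta>0$ such that, for every nonempty open $A\subset X$, the set
$$R(A)=\{g\in G: gA\cap U_a\neq\emptyset\text{ for all }a\in[k]\}$$
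satisfies $\overline{BD}(R(A))>\delta$.

**Proposition.** *A tuple is weakly mean-sensitive if and only if it is heavy.*

*Proof.* Suppose that the tuple is heavy, and let $U_a\ni x_a$ be open. Choose a compact $C\subset\bigcap_a\pi(U_a)$ with $\nu(C)>0$. Let $A\subset X$ be nonempty and open, and let $F\subset G$ be finite and nonempty. Averaging over $\nu$ gives $y\in Y$ such that $F'=\{f\in F:fy\in C\}$ has at least $\nu(C)|F|$ elements. Put
$$W=A^{F'\times[k]},\qquad U=\prod_{(f,a)\in F'\times[k]}f^{-1}U_a .$$
Then $(y,\dots,y)\in\pi(U)$. By (F1) and (F3), some $h\in H$ sends an interior point of $\pi(A)$ to $y$. So Lemma 3 gives $g$ with $gW\cap U\neq\emptyset$, which means that $F'g\subset R(A)$. Hence
$$|R(A)\cap Fg|\ge\nu(C)|F| .$$
Translating each set of a left Følner sequence on the right gives another left Følner sequence. Therefore $\overline{BD}(R(A))\ge\nu(C)$, and we may take $\delta=\nu(C)/2$.

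The converse is also proved in [11, Section 5]; we include the argument. Let the tuple be weakly mean-sensitive, and take $U_a$ and $\delta$ as in the definition. For $r>0$ consider the closed set
$$C_r=\{y\in Y:d(y,\pi(\overline{U_a}))\le r\text{ for all }a\}.$$
Fix $y_0\in Y$, and let $A$ be the preimage under $\pi$ of the open $r$-ball about $y_0$. Since $d$ is invariant, $R(A)\subset\{g:gy_0\in C_r\}$. By unique ergodicity, the empirical measures of $y_0$ along any Følner sequence converge to $\nu$. The portmanteau theorem then gives $\nu(C_r)\ge\delta$. Letting $r\downarrow0$ yields $\nu\big(\bigcap_a\pi(\overline{U_a})\big)\ge\delta$. ∎

This gives [11, Theorem 1.6], without its local Bronstein hypothesis.

**Corollary.** *Let $G$ be amenable, and let $Z$ be the set constructed in Section 4.*

1. *For $y\in Z$, every tuple in $\pi^{-1}(y)$ is weakly mean-sensitive.*
2. *If $\nu$-almost every fibre has exactly $K<\infty$ points, then there is a weakly mean-sensitive tuple of $K$ distinct points, but none of $K+1$ distinct points.*
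3. *Every weakly mean-sensitive tuple is an IT-tuple.*

*Proof.* By Section 4, tuples in a fibre over $Z$ are heavy, and heavy tuples are IT-tuples. With the Proposition, this gives (1), (3) and the existence claim in (2). Finally, suppose that there is a heavy tuple of $K+1$ distinct points. Taking neighbourhoods with disjoint closures shows that the fibres with at least $K+1$ points lie over a set of positive measure, contrary to the hypothesis of (2). ∎
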